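\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{{\it Proof:\/}}{$\Box$\vskip 0.08in}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}

\begin{document}
\begin{center}
{\LARGE 8-twist and 12-twist equivalence classes of surface homeomorphisms
and their quantum invariants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
Key Words: {\it Dehn twist, mapping class group, power subgroup, Kauffman
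bracket, spin structure, Dehn quandle}\\
Mathematics Subject Classification 2020: 57K20, 57K16

\vspace{20pt}\noindent Abstract.\newline
{\footnotesize
We ask when the $m$th powers of Dehn twists generate a subgroup of infinite
index in the mapping class group of a closed surface of genus $g\geq 3$. Funar
showed in 1999 that they do if $m\notin\{1,2,3,4,6,8,12\}$. We settle the
exponents $8$ and $12$: in every genus $g\geq 2$ the index is infinite, and the
quotient contains a free group of rank two. The tool is the Kauffman bracket at
a root of unity, where the $m$th power of a twist, although not a scalar, depends
only on a parity. The index stays infinite if we add the fourth (respectively
sixth) powers of the twists about all curves on which a given quadratic form
vanishes. For $m=8,12$ we also show that the $m$-quandle of nonseparating curves
is infinite, as is the quotient of a surface group by the $m$th powers of simple
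loops. The exponents $3$, $4$ and $6$ are not decided here.}

\tableofcontents

\section{Introduction}

An {\it $m$-twist} is the modification of a surface homeomorphism in which it is
composed with $T_c^{\pm m}$, where $T_c$ is the Dehn twist about a simple closed
curve $c$. It is the counterpart for surfaces of the $m$-move on links, since
$m$ half-twists added to a braid lift to an $m$-twist in the double branched
cover.

Let $\Mod_g$ be the mapping class group of the closed oriented surface
$\Sigma_g$ of genus $g$. Let $\Mod_g[m]$ be the normal subgroup generated by the
$m$th powers of the twists about all simple closed curves. The $m$-twist
equivalence classes are the elements of $\Mod_g/\Mod_g[m]$, and the first
question about them is whether there are finitely many.

For $m=1$ there is one class, by the theorem of Dehn and Lickorish. For $m=2$ the
question appears in Birman's problem list \cite[Question 28]{Bir}, and Humphries
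proved that the number of classes is finite \cite{Hum}. He also proved finiteness
for $m=3$ and $g=2,3$, and showed that the quotient is infinite for $g=2$ and
$m\geq 4$. In higher genus Funar used quantum representations to prove the
following statement \cite{Fu-1}:
\begin{equation}\label{funar}
\Mod_g/\Mod_g[m]\ \mbox{ is infinite if }\ g\geq 3\ \mbox{ and }\
m\notin\{1,2,3,4,6,8,12\}.
\end{equation}
The same list of exceptions is found in later work \cite{Fu-2,A-F}. Dhanwani and
Singh record the corresponding question for Dehn quandles as open for
$m=3,4,6,8,12$ \cite{D-S}. We remove $8$ and $12$ from both lists
(Theorem \ref{main} and Corollary \ref{quandle}).

Our approach shares its starting point with the study of $5$-moves by D{\c a}bkowski, Ishiwata and
Przytycki \cite{DIP}. They write a formula for the Kauffman bracket of a twisted
pair of strands and specialize the variable so that the $5$-move becomes
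multiplication by a unit. They also exploit a smaller move, the $(2,2)$-move, two
of which make a $5$-move. This move alters a special value of the Kauffman
polynomial, but only by a sign that can be tracked.

We too specialize the variable, and their second step has an analogue here. When the variable of the bracket is a primitive $4r$th root of
unity, with $r=8$ or $12$, a nonseparating twist has order $4r$, that is, $32$ or
$48$. Its $r$th power is not a scalar. However, it alters each vector of a
suitable basis only by a fourth root of unity, determined by a quadratic form on
$H_1(\Sigma_g;\Z_2)$. One basis serves for all curves at once, so the $r$th powers
commute.

The ingredients are classical, and the argument is short. The splitting of the
quantum representation by quadratic forms is due to Blanchet, Habegger, Masbaum
and Vogel \cite[Section 7]{BHMV}, and follows the symmetry principle of Kirby and
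Melvin \cite{K-M}. That the {\it $2r$th} powers of twists have finite image is
known from \cite{BHMV}; see \cite[Section 4.5]{Kor}. The smaller order of a twist
on even colors underlies the congruence theorems of Lackenby \cite{Lac} and Gilmer
\cite{Gil}. Elements of infinite order and free subgroups were found in
two-dimensional pieces of the representation by Masbaum \cite{Mas} and by Funar
and Kohno \cite{F-K}. What we add is that the same splitting already controls the
$r$th powers, and the $(r/2)$th powers about the curves on which the form
vanishes. This is what is needed for $8$ and $12$.

We build the invariants in Section 2 and evaluate them on a four-holed sphere in
Section 3. Section 4 contains the main theorem, Section 5 its versions for curves
and for loops, and Section 6 the exponents that we cannot reach.

\section{Invariants of $m$-twists}

Throughout, $k\geq 4$ is an even integer and
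$$r=2k,\qquad A=e^{\pi i/2r}.$$
Thus $A$ has order $8k$ and $A^r=i$. The cases of interest are $k=4$ and $k=6$.

\subsection{Kauffman bracket and representations of mapping class groups}

A {\it color} is an integer $n$ with $0\leq n\leq r-2$. A strand of color $n$
stands for $n$ parallel strands carrying the Jones--Wenzl idempotent. A triple of
colors is {\it admissible} if it satisfies the triangle inequalities and its sum
is even and at most $2r-4$. We write
$$[j]=\frac{A^{2j}-A^{-2j}}{A^2-A^{-2}},\qquad \Delta_n=(-1)^n[n+1],\qquad
\mu_n=(-1)^nA^{n(n+2)}.$$

We recall three rules of recoupling theory at $A$ \cite{K-L}.
\begin{enumerate}
\item[(R1)] A trivial circle of color $n$ is worth $\Delta_n$, and a curl is worth
$\mu_n^{\pm1}$.
\item[(R2)] Two parallel strands of colors $n,n'$ equal a sum, over the $j$ with
$(n,n',j)$ admissible, of multiples of the diagram in which they fuse to a strand
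of color $j$. For $n=n'$ the term $j=0$ is $\Delta_n^{-1}$ times the pair of
turnbacks.
\item[(R3)] A full twist of the two strands multiplies the $j$th term by
$(\mu_j/\mu_n\mu_{n'})^{\pm1}$.
\end{enumerate}

Let $\Sigma$ be $\Sigma_g$, $g\geq 2$, either unmarked or with one marked point of
color $2$, and let $\Mod(\Sigma)$ be its mapping class group. The marked point is
needed only in Subsection 5.2. In a pants decomposition it counts as a hole of
color $2$. A {\it multicurve} is a closed embedded $1$-manifold that misses the
marked point; trivial components are allowed. We quote the following from
\cite{BHMV}, where it is the theory of level $p=2r$ (see also \cite{Rob}).

\begin{theorem}[\cite{BHMV}]\label{tqft}
There are a finite-dimensional complex vector space $V$ and a homomorphism
$\rho:\Mod(\Sigma)\to\PGL(V)$ with the following properties.
\begin{enumerate}
\item[(i)] Colored framed links in $\Sigma\times[0,1]$ act on $V$. Stacking
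corresponds to composition, and (R1)--(R3) hold. If $Z_j(\gamma)$ is the operator
of a multicurve $\gamma$ with color $j$ and the surface framing, then
$\rho(f)Z_j(\gamma)\rho(f)^{-1}=Z_j(f(\gamma))$.
\item[(ii)] Every pants decomposition gives a basis of $V$, indexed by the
colorings of its curves that are admissible on each pair of pants. If a curve $c$
of the decomposition has color $n$, then $Z_j(c)$ multiplies the basis vector by
$$(-1)^j\,\frac{[(j+1)(n+1)]}{[n+1]}.$$
For $j=1$ this number is $\lambda_n=-2\cos(\pi(n+1)/r)$, and it determines $n$.
\item[(iii)] For an essential curve $c$, let $t_c$ act on the
$\lambda_n$-eigenspace of $Z_1(c)$ as multiplication by $\mu_n$. Then $t_c$
represents $\rho(T_c)$, for a suitable choice of the handedness of twists.
\item[(iv)] The operators $t_c$ satisfy the lantern relation of any four-holed
sphere exactly, and not just up to a scalar.\footnote{The space $V$ is a quotient
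of the skein module of a handlebody, which may be chosen so that all seven curves
bound discs in it. The operators $t_c$ are then induced by homeomorphisms of the
handlebody. A twist around the marked point acts by $\mu_2$.}
\end{enumerate}
\end{theorem}

We say that a vector has {\it color $n$ along $c$} if it lies in the
$\lambda_n$-eigenspace of $Z_1(c)$.

\subsection{Curves of color $r-2$ and quadratic forms}

The results of this subsection belong to \cite[Section 7]{BHMV}. We prove them in
the form that we need, because the signs matter.

\begin{lemma}\label{local}
\begin{enumerate}
\item[(i)] For strands of color $r-2$, a trivial circle is worth $1$, the two
smoothings of a crossing are equal, and the crossing is $-1$ times either of them.
\item[(ii)] Changing a crossing between a strand of color $1$ and a strand of
color $r-2$ changes the sign.
\end{enumerate}
\end{lemma}

\begin{proof}
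(i) Since $A^{2r}=-1$ we have $[r-1]=1$, so $\Delta_{r-2}=1$. Since $4$ divides
$r$ we have $\mu_{r-2}=i^{\,r-2}=-1$. The triple $(r-2,r-2,j)$ is admissible only
for $j=0$. By (R2), two parallel strands are therefore equal to the pair of
turnbacks. Apply this next to a crossing. The crossing becomes a curl on one of
the turnbacks, and the curl is worth $-1$.

(ii) The triple $(1,r-2,j)$ is admissible only for $j=r-3$. By (R3), a full twist
is multiplication by $\mu_{r-3}/\mu_1\mu_{r-2}=A^{-2r}=-1$.
\end{proof}

We write $W(\gamma)=Z_{r-2}(\gamma)$. Let $H=H_1(\Sigma_g;\Z_2)$, and let
$x\cdot y$ be the intersection form on $H$.

\begin{proposition}\label{W}
\begin{enumerate}
\item[(i)] $W(c)$ multiplies a vector of color $n$ along $c$ by $(-1)^n$.
\item[(ii)] The operators $W(\gamma)$ commute with one another.
\item[(iii)] If $\Sigma$ is unmarked, then $W(\gamma)$ depends only on the class
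$x\in H$ of $\gamma$. Denoting it by $W_x$, we have $W_0=1$ and
$$W_xW_y=(-1)^{x\cdot y}W_{x+y},\qquad Z_1(c)W_x=(-1)^{c\cdot x}W_xZ_1(c).$$
\end{enumerate}
\end{proposition}

\begin{proof}
(i) From $A^{2r}=-1$ we get $[(r-1)(n+1)]=(-1)^n[n+1]$. Now put $j=r-2$ in
Theorem \ref{tqft}(ii).

(ii) Let $\gamma,\gamma'$ be transverse, and let $\gamma''$ be obtained from their
union by smoothing every intersection point. By Lemma \ref{local}(i),
\begin{equation}\label{smooth}
W(\gamma)W(\gamma')=(-1)^{|\gamma\cap\gamma'|}\,W(\gamma'')=W(\gamma')W(\gamma).
\end{equation}

(iii) A multicurve that is zero in $H$ bounds a subsurface. Cutting the subsurface
into discs along arcs changes its boundary, by replacements of one smoothing with
the other, into a union of trivial circles. Hence its operator is $1$, by Lemma
\ref{local}(i).

If $\gamma$ and $\gamma'$ are homologous, they meet in an even number of points
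and $\gamma''$ is zero in $H$. Then (\ref{smooth}) gives $W(\gamma)W(\gamma')=1$.
Taking for $\gamma'$ a parallel copy of $\gamma$ gives $W(\gamma)^2=1$, and it
follows that $W(\gamma)=W(\gamma')$ whenever the two are homologous. The first
displayed formula is now (\ref{smooth}), and the second follows from Lemma
\ref{local}(ii).
\end{proof}

A {\it quadratic form} is a function $q:H\to\Z_2$ with
$q(x+y)=q(x)+q(y)+x\cdot y$. Let $\Sigma$ be unmarked. By Proposition
\ref{W}(iii), the map $x\mapsto(-1)^{q(x)}W_x$ is a representation of the group
$H$ on $V$. Therefore
\begin{equation}\label{proj}
P_q=4^{-g}\sum_{x\in H}(-1)^{q(x)}W_x
\end{equation}
is a projection onto the subspace
$$V_q=\{v\in V:\ W_xv=(-1)^{q(x)}v\ \mbox{ for all }x\in H\}.$$

\subsection{Formulas for $k$-twists and $2k$-twists}

Put $\zeta=A^k=e^{\pi i/4}$. As $k$ is even, $\mu_n^k=\zeta^{n(n+2)}$. The number
$n(n+2)$ is congruent modulo $8$ to $0,3,0,7$ when $n\equiv 0,1,2,3$ modulo $4$,
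respectively. This gives Table 2.1.

\begin{center}
\textbf{TABLE 2.1: EIGENVALUES ON COLOR $n$ ALONG $c$}\\[6pt]
\begin{tabular}{|l|c|c|c|c|}\hline
$n \bmod 4$ & $0$ & $1$ & $2$ & $3$\\ \hline
$W(c)$      & $1$ & $-1$ & $1$ & $-1$\\ \hline
$t_c^{k}$   & $1$ & $\zeta^3$ & $1$ & $-\zeta^3$\\ \hline
$t_c^{2k}$  & $1$ & $-i$ & $1$ & $-i$\\ \hline
\end{tabular}
\end{center}

Comparing the rows of the table proves the next statement.

\begin{proposition}\label{twist}
For every essential simple closed curve $c$,
$$t_c^{2k}=\frac{1-i}{2}+\frac{1+i}{2}\,W(c).$$
Moreover, $t_c^k$ is the identity on the $(+1)$-eigenspace of $W(c)$.
\end{proposition}

\begin{definition}
For a quadratic form $q$, let $N(q,k)\subset\Mod_g$ be the subgroup generated by
the elements $T_c^{2k}$ for all simple closed curves $c$, together with the
elements $T_c^k$ for all $c$ with $q(c)=0$.
\end{definition}

\begin{corollary}\label{scalar}
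\begin{enumerate}
\item[(i)] Whether or not $\Sigma$ is marked, the $2k$th powers of Dehn twists
generate a subgroup whose image under $\rho$ is abelian, of exponent dividing $4$.
\item[(ii)] If $\Sigma$ is unmarked, every element of $N(q,k)$ preserves $V_q$ and
acts on it as a scalar.
\end{enumerate}
\end{corollary}

\begin{proof}
By Propositions \ref{twist} and \ref{W}(ii) the operators $t_c^{2k}$ commute, and
by Table 2.1 their fourth powers are trivial. This is (i).

On $V_q$ the operator $W(c)$ is the scalar $(-1)^{q(c)}$. So by Proposition
\ref{twist}, $t_c^{2k}$ is a scalar on $V_q$, and $t_c^k$ is the identity on $V_q$
when $q(c)=0$. This is (ii).
\end{proof}

\section{Four-holed spheres and free subgroups}

In this section we find mapping classes that our invariants can tell apart. Let
$n=1$ or $2$, and consider the following situation.
\begin{itemize}
\item $S\subset\Sigma$ is a four-holed sphere. Two of its holes may be glued to
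each other in $\Sigma$, and one may be the marked point.
\item $a,b,b'\subset S$ are the inner curves of a lantern, so that $T_aT_bT_{b'}$
is the product of the four boundary twists.
\item $\mathcal P$ is a pants decomposition of $\Sigma$ containing $a$ and the
boundary curves of $S$.
\item The curves of $\mathcal P\setminus\{a\}$ are colored, admissibly on all
pants outside $S$. The two holes on one side of $a$ have color $1$, and the two on
the other side have color $n$.
\end{itemize}
Let $U\subset V$ be the space of vectors that have the given colors along all
curves of $\mathcal P\setminus\{a\}$. For a curve $c\subset S$, the operator $t_c$
is a function of $Z_1(c)$. It commutes with $Z_1(d)$ for every
$d\in\mathcal P\setminus\{a\}$, and hence it preserves $U$.

\begin{lemma}\label{free}
The space $U$ has dimension $2$. Let $G\subset\PGL(U)$ be the group generated by
$t_a$ and $t_b$. Then the normal closure of $t_a$ in $G$ contains a free group of
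rank two.
\end{lemma}

\begin{proof}
The admissible colors of $a$ are $0$ and $2$. So $\dim U=2$, and $t_a$ has
eigenvalues $1$ and $A^8$ on $U$. Replacing $a$ by $b$ or $b'$ in $\mathcal P$
does not change $U$. Each of these two curves has holes of colors $1$ and $n$ on
either side, so its admissible colors are $n\pm1$. The corresponding eigenvalues
are
$$\mu_{n\pm1}=(-1)^{n+1}A^{(n+1)^2\pm(2n+2)}.$$

Put $\nu=(-1)^{n+1}A^{(n+1)^2}$, and consider on $U$ the operators
$$X=A^{-4}t_a,\qquad Y=\nu^{-1}t_b,\qquad Y'=\nu^{-1}t_{b'}.$$
The eigenvalues of $X$ are $A^{\pm4}$, and those of $Y$ and of $Y'$ are
$A^{\pm(2n+2)}$. By Theorem \ref{tqft}(iv) we have
$t_at_bt_{b'}=\mu_1^2\mu_n^2=A^4\nu^2$ on $U$. Thus
$$XYY'=1.$$
In $\PGL(U)$ the element $X$ has order $k$. The elements $Y$ and $Y'$ have order
$k$ if $n=1$, and order $2k/\gcd(3,k)\geq 4$ if $n=2$.

We claim that $G$ is not virtually solvable. A virtually solvable subgroup of
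$\PGL_2(\C)$ fixes a point of the projective line, or preserves a pair of points,
or is isomorphic to $A_4$, $S_4$ or $A_5$. We exclude these cases in turn.

(1) A common eigenvector of $X$ and $Y$ would be an eigenvector of $Y'$. It would
give $A^{\pm4\pm(2n+2)\pm(2n+2)}=1$ for some choice of signs, that is, $A^e=1$ with
$e\in\{4,\,4n,\,4n+8\}$. This is impossible, because $0<e\leq16$ and $A$ has order
$8k\geq32$.

(2) A projective transformation that exchanges two points has order two. So if $G$
preserved a pair of points, then $X$ and $Y$ would fix both points, contrary to
(1).

(3) The elements of $A_4$, $S_4$ and $A_5$ have order at most $5$. This rules out
$k\geq6$. It also rules out $k=4$, $n=2$, where $Y$ has order $8$. If $k=4$ and
$n=1$, then $X,Y,Y'$ all have order $4$, so they would be $4$-cycles in $S_4$. But
a product of three odd permutations is not the identity.

The claim is proved. By the Tits alternative \cite{Tit}, the finitely generated
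linear group $G$ contains a free group of rank two. The quotient of $G$ by the
normal closure of $X$ is generated by the image of $Y$, so it is finite. Hence the
normal closure also contains a free group of rank two.
\end{proof}

\begin{example}
{\rm For $n=1$ an element of infinite order can be written down (compare
\cite{Mas}). The matrices $X$, $Y$ and $XY$ have determinant $1$ and the same
trace $\tau=2\cos(\pi/k)$, so $\tr(XY^{-1})=\tau^2-\tau$. This equals $2-\sqrt2$
for $k=4$, and $3-\sqrt3$ for $k=6$. The Galois conjugates $2+\sqrt2$ and
$3+\sqrt3$ are larger than $2$. Therefore the eigenvalues of $XY^{-1}$ are not
roots of unity, and $T_aT_b^{-1}$ has infinite order in $\PGL(U)$.}
\end{example}

\section{Mapping classes up to $8$-twists and $12$-twists}

We can now state the main result.

\begin{theorem}\label{main}
Let $g\geq2$, and let $m=8$ or $m=12$. Then $\Mod_g/\Mod_g[m]$ contains a free
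group of rank two. In particular, $\Mod_g[m]$ has infinite index in $\Mod_g$.
\end{theorem}

The same then holds for a surface of genus $g\geq 2$ with punctures or boundary.
Indeed, filling them in gives a surjection onto $\Mod_g$ that takes Dehn twists to
Dehn twists or to the identity. Together with (\ref{funar}) we obtain:

\begin{corollary}
For $g\geq3$, the subgroup $\Mod_g[m]$ has infinite index for every $m\geq5$ other
than possibly $m=6$.
\end{corollary}

Theorem \ref{main} is a consequence of a stronger statement, which also allows
many $4$-twists or $6$-twists. Let $\mathcal K_g\subset\Mod_g$ be the Johnson
kernel, that is, the subgroup generated by the twists about separating curves.

\begin{theorem}\label{spin}
Let $g\geq2$, let $k\geq4$ be even, and let $q$ be any quadratic form on $H$. Then
$\mathcal K_g$ contains a free group $F$ of rank two with $F\cap N(q,k)=\{1\}$. In
particular, $N(q,k)$ has infinite index in $\Mod_g$.
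\end{theorem}

To deduce Theorem \ref{main}, take $k=m/2$ and any $q$. Since
$\Mod_g[m]\subset N(q,k)$, the group $F$ embeds in $\Mod_g/\Mod_g[m]$.

\medskip
\begin{proof}
We prove Theorem \ref{spin}, with $\Sigma$ unmarked, in four steps.

{\it Step 1: the quadratic form.} Choose curves $d_1,e_1,\ldots,d_g,e_g$ that form
a standard symplectic basis. The group $\Mod_g$ acts transitively on the quadratic
forms with a given Arf invariant $\sum_j q(d_j)q(e_j)$, and the statement is
unchanged by conjugation. So we may assume that
$$q(d_1)=q(d_2)=1,\qquad q(d_j)=0\ \mbox{ for }j\geq3.$$
Both values of the Arf invariant occur among such forms.

{\it Step 2: the four-holed sphere.} If $g=2$, let $S$ be $\Sigma$ cut along $d_1$
and $d_2$, and give both curves color $1$.

If $g\geq3$, let $f$ be a curve that separates the first two handles from the
others. Let $d_2'$ be a curve, disjoint from $d_1$, that bounds a pair of pants
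together with $d_2$ and $f$. Let $S$ be the four-holed sphere bounded by $d_2$,
$d_2'$ and the two sides of $d_1$. Decompose the far side of $f$ into pants, using
$d_3,\ldots,d_g$ among the curves. Give $d_1,d_2,d_2'$ color $1$, and give color
$0$ to $f$ and to all curves beyond it. The triples outside $S$ are $(1,1,0)$ and
$(0,0,0)$, which are admissible.

In both cases let $a\subset S$ be a curve surrounding the two sides of $d_1$. It
separates $\Sigma$. We are in the situation of Section 3 with $n=1$.

The normal closure of $T_a$ in $\langle T_a,T_b\rangle$ lies in $\mathcal K_g$. By
Lemma \ref{free} it contains elements $f_1,f_2$ whose images in $\PGL(U)$ freely
generate a free group. Put $F=\langle f_1,f_2\rangle$. This group is free of rank
two, and no nontrivial element of $F$ acts on $U$ as a scalar.

{\it Step 3: the projection $P_q$ is injective on $U$.} The commuting operators
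$Z_1(d_1),\ldots,Z_1(d_g)$ split $V$ into common eigenspaces. The space $U$ lies in
one of them, say $E$, with eigenvalues
$\lambda_1,\lambda_1,\lambda_0,\ldots,\lambda_0$. None of these is zero, because
$\lambda_n=0$ only for $n=k-1\geq3$.

Let $L\subset H$ be spanned by the classes $d_j$, and let $u\in U$. By Proposition
\ref{W}(i) and Step 1, $(-1)^{q(d_j)}W_{d_j}u=u$ for each $j$. Hence
$(-1)^{q(x)}W_xu=u$ for all $x\in L$.

If $x\notin L$, then $x\cdot d_j=1$ for some $j$. In that case $W_x$ anticommutes
with $Z_1(d_j)$, by Proposition \ref{W}(iii), and $W_xu$ lies in a common
eigenspace different from $E$. By (\ref{proj}), the component of $P_qu$ in $E$ is
therefore $4^{-g}|L|\,u=2^{-g}u$. So $P_qu\neq0$ when $u\neq0$.

{\it Step 4: conclusion.} Let $h\in F\cap N(q,k)$, and let $\tilde h$ be an
operator representing $\rho(h)$. It preserves $U$. Since $h\in\mathcal K_g$ acts
trivially on $H$, Theorem \ref{tqft}(i) shows that $\tilde h$ commutes with every
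$W_x$, and so with $P_q$. By Corollary \ref{scalar}(ii), $\tilde h$ acts on $V_q$
as a scalar $\kappa$. For $u\in U$ we get
$$P_q(\tilde hu-\kappa u)=\tilde hP_qu-\kappa P_qu=0.$$
By Step 3, $\tilde hu=\kappa u$ for all $u\in U$. By Step 2, $h=1$.
\end{proof}

A quadratic form vanishes on every separating curve, so Theorem \ref{spin} also
gives the following.

\begin{corollary}
Let $g\geq2$, and let $k=4$ or $k=6$. The quotient of $\mathcal K_g$ by the $k$th
powers of all separating twists contains a free group of rank two.
\end{corollary}

\section{Curves and loops up to $8$-twists and $12$-twists}

\subsection{Dehn quandles}

The {\it Dehn quandle} $\mathcal D_g$ is the set of isotopy classes of
nonseparating simple closed curves on $\Sigma_g$, with the operation
$c*d=T_d(c)$. Its {\it $m$-quandle} is the largest quotient quandle in which
operating $m$ times with any one element is the identity. The next statement
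answers the question of \cite{D-S} for two of its five exponents.

\begin{corollary}\label{quandle}
For $g\geq2$ and $m=8,12$, the $m$-quandle of $\mathcal D_g$ is infinite.
\end{corollary}

\begin{proof}
Let $Q=\Mod_g/\Mod_g[m]$. The map $c\mapsto T_c$ takes $\mathcal D_g$ onto a
conjugacy class $C\subset Q$, and it takes the operation $*$ to conjugation. The
elements of $C$ have order dividing $m$, so the map factors through the
$m$-quandle.

The class $C$ generates $Q$. Hence the kernel of the action of $Q$ on $C$ by
conjugation is the center of $Q$. If $C$ were finite, the center would have finite
index. Then $Q$ could not contain a free group of rank two, contrary to Theorem
\ref{main}.
\end{proof}

\subsection{Powers of simple loops in a surface group}

Let $\pi=\pi_1(\Sigma_g,*)$, and let $\pi[m]$ be the normal subgroup generated by
the $m$th powers of simple loops. Koberda and Santharoubane introduced the use of
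point pushing in quantum representations to study $\pi/\pi[m]$ \cite{K-S}. Funar
and Lochak showed that this group is infinite for the exponents in (\ref{funar})
\cite{F-L}; see also \cite{A-F}. We follow their method for the two new exponents.

\begin{theorem}
For $g\geq2$ and $m=8,12$, the group $\pi/\pi[m]$ contains a free group of rank
two.
\end{theorem}

\begin{proof}
Put $k=m/2$, and let $\Sigma$ have the marked point $*$, of color $2$. Point
pushing gives a homomorphism $\pi\to\Mod(\Sigma)$. It takes a simple loop to
$T_{c}T_{c'}^{-1}$, where $c$ and $c'$ are the two disjoint boundary curves of a
neighborhood of the loop \cite[Section 4.2]{F-M}. By Corollary \ref{scalar}(i),
every element of $\pi[m]$ therefore has finite order in $\PGL(V)$.

Choose a one-holed torus in $\Sigma$ that contains $*$, with boundary $f$. Cut it
along a nonseparating curve $d$ that misses $*$. The result is a pair of pants $P$
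containing $*$, and $S=P\setminus\{*\}$ is a four-holed sphere. Give $d$ color $1$.
Give color $2$ to $f$ and to all curves of a pants decomposition of the far side of
$f$. The triple $(2,2,2)$ is admissible. With $a$ surrounding the two sides of $d$,
we are in the situation of Section 3 with $n=2$.

The mapping class group of a pair of pants is generated by its boundary twists. By
the Birman exact sequence, every mapping class of $S$ that fixes the holes is thus
a product of boundary twists and the push along a loop in $P$. Boundary twists act
on $U$ as scalars. It follows that the image of $\pi_1(P,*)$ in $\PGL(U)$ contains
$G$.

By Lemma \ref{free} there are $\gamma_1,\gamma_2\in\pi$ whose images in $\PGL(U)$
freely generate a free group. A nontrivial reduced word in $\gamma_1,\gamma_2$ has
infinite order in $\PGL(U)$, hence also in $\PGL(V)$. So it does not lie in
$\pi[m]$.
\end{proof}

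\section{The remaining exponents}

We have not decided the exponents $3$, $4$ and $6$. Our method says nothing about
$m=3$. For $m=4$ and $6$, Theorem \ref{spin} covers only the curves with $q(c)=0$.

\begin{remark}
{\rm Table 2.1 shows where the argument stops. Along a curve with $q(c)=1$ the
colors in $V_q$ are odd. On odd colors $t_c^k$ takes the two values $\zeta^3$ and
$-\zeta^3$, so it is no longer a function of $W(c)$.}
\end{remark}

\begin{problem}
Let $k=4$ or $k=6$. The group $\Mod_g[k]$ is generated by $N(q,k)$ and the elements
$T_c^k$ with $q(c)=1$. For which $g\geq3$ does it have finite index in $\Mod_g$?
\end{problem}

\end{document}
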